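\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb,stmaryrd}
\usepackage{hyperref}

\newcommand{\Ta}{\mathcal{T}}
\newcommand{\wit}{\mathit{wit}}
\newcommand{\ssi}{S^{\mathit{si}}}
\newcommand{\snsi}{S^{\mathit{nsi}}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\sat}{\mathsf{sat}}
\newcommand{\unsat}{\mathsf{unsat}}

\begin{document}

\title{Arrangements and Short Refutations:\\ The Cost of Theory Combination}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{The Cost of Theory Combination}
\institute{}
\maketitle

\begin{abstract}
The Nelson-Oppen method, polite combination and their hybrids all end in a search for an arrangement of $n$ variables that two theory solvers accept. There are $2^{\Theta(n\log n)}$ arrangements. We determine, up to a constant factor in the exponent, how many solver calls this search needs as a function of $n$ and of the least number $s$ of theory lemmas that refute the input.
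Our first contribution is a combination procedure that makes $2^{O(\sqrt{n\log n\cdot\log s})}$ calls in expectation. It treats the solvers as black boxes, passes them only conjunctions of equalities and disequalities, and does not need to know $s$. For polynomial $s$ the bound is subexponential, namely $2^{O(\sqrt n\log n)}$.
The second is a matching lower bound for all randomized procedures of this kind, over the whole range $n^3\le s\le n^n$.
We also show that if the solvers accept Boolean combinations of equalities, then a single procedure is within a polynomial of every other on every unsatisfiable input.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Problems in satisfiability modulo theories (SMT)~\cite{BT18} usually mix several theories, and an SMT solver handles them by coordinating one solver per theory. The coordination is generic: it knows nothing about the theories, and learns about the input by asking their solvers about equalities between variables.

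In the method of Nelson and Oppen~\cite{NO79,Opp80}, which applies to stably infinite theories, the input is satisfiable exactly when both solvers accept a common \emph{arrangement} (equivalence relation) of the shared variables. Polite combination~\cite{RRZ05,JB10} allows one of the theories to be arbitrary, but has to arrange non-shared variables too. Sheng et al.~\cite{SZRRBT21} blended the two methods in order to arrange fewer variables. Their reason was the size of the search space: $n$ variables of one sort have $2^{\Theta(n\log n)}$ arrangements. Every one of these theorems leaves that search to be done.

Some inputs do require $2^{\Theta(n\log n)}$ solver calls (see Section~\ref{sec:case}). Many others can be refuted with few \emph{lemmas}, each of which rules out many arrangements at once, and practical procedures rely on heuristics to find such lemmas. This raises the question that we answer here. \emph{If an input can be refuted with $s$ lemmas, how many solver calls does it take to find a refutation?} To our knowledge, no general guarantee better than exhaustive search was known, even for $s$ polynomial in $n$.

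This paper makes two main contributions. First, we give a randomized, error-free procedure that makes
\[
2^{O(\sqrt{n\log n\,\cdot\,\log s})}
\]
calls in expectation (Theorem~\ref{thm:upper}). It can be used with any of the combination theorems above, needs no convexity, and asks only about conjunctions of equalities and disequalities. The same guarantee holds for satisfiable inputs, with $s$ measured after their solutions are deleted.

Second, we prove that no procedure that asks such questions does better, apart from the constant in the exponent, for any $s$ between $n^3$ and $n^n$ (Theorem~\ref{thm:lower}). So the exponent of the optimal cost is the geometric mean of $\log s$, the exponent for a procedure that already knows the lemmas, and $n\log n$, the exponent for a procedure that tries everything. Figure~\ref{fig:summary} lists some values.

We complement these results by showing that the gap between $s$ and the optimal cost comes from the restriction to conjunctions. With arbitrary Boolean queries, the optimal cost on each unsatisfiable input is polynomially related to $n$ and the size of its smallest interpolant (Theorem~\ref{thm:circuits}).

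All our bounds concern calls to the theory solvers. The propositional reasoning between calls is left to a SAT solver, as in delayed theory combination, and we make no claim about the time that it takes.

\begin{figure}[t]
\centering
\renewcommand{\arraystretch}{1.35}
\setlength{\tabcolsep}{6pt}
\begin{tabular}{|l|c|c|c|c|}\hline
lemmas needed & $n^{c}$ $(c\ge3)$ & $2^{\sqrt n}$ & $2^{n}$ & $2^{\Theta(n\log n)}$\\\hline
calls needed & $2^{\Theta(\sqrt n\log n)}$ & $2^{\Theta(n^{3/4}\sqrt{\log n})}$ & $2^{\Theta(n\sqrt{\log n})}$ & $2^{\Theta(n\log n)}$\\\hline
\end{tabular}
\caption{The optimal number of conjunctive solver calls for $n$ variables, in the worst case over inputs with a given bound on the number of lemmas needed.}
\label{fig:summary}
\end{figure}

\paragraph{Related Work:}
Recent work on combination has concentrated on decidability. Przybocki, Toledo and Zohar~\cite{PTZ26} proved that in the one-sorted case the hypotheses of the classical methods cannot be weakened, and further sharp methods appear in~\cite{TZ26}. On the side of cost, Oppen~\cite{Opp80} showed that convex theories need only polynomially many calls. Delayed theory combination~\cite{DTC06}, model-based combination~\cite{dMB08} and care graphs~\cite{JB13} reduce the search in practice. Bruttomesso et al.~\cite{BCFGS09} compared delayed combination with the Nelson-Oppen procedure, and Robere et al.~\cite{RKG18} studied the length of the proofs that SMT solvers produce. Our question is how hard the lemmas are to find, given that a few of them suffice.

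Our tools come from learning theory and combinatorics. Keeping all hypotheses that are consistent with past answers is the idea of the halving algorithm~\cite{Lit88}. Forming queries from a random sample of these hypotheses is due to Bshouty et al.~\cite{BCGKT96}. The upper bound in Theorem~\ref{thm:circuits} is a direct adaptation of their algorithm; see~\cite{KLMY19} for related two-party protocols and~\cite{HMW11} for the use of interpolants between cooperating solvers. The union bound in our Main Lemma is close to the argument with ``bad sets'' of Hunter et al.~\cite{HMST24}.

Exponents of the form $\sqrt{N\log s}$, for $N$ propositional variables, are familiar from proof search~\cite{CEI96,BW01}. They also govern proper learning of DNF formulas, where Hellerstein et al.~\cite{HKSS12} gave an upper bound and a nearly matching lower bound that builds on~\cite{Ang90}. In our setting there are $N=\Theta(n^2)$ equalities, so a bound of that form is never below $2^{\Omega(n)}$. Our upper bound depends instead on the logarithm of the number of arrangements. Our lower bound has to cope with transitivity of equality, and with queries that relate any two variables.

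\medskip
Section~\ref{sec:prelim} recalls the combination theorems and defines procedures and refutations. Section~\ref{sec:upper} presents the new procedure and Section~\ref{sec:lower} proves it optimal. Section~\ref{sec:circuits} treats Boolean queries, and Section~\ref{sec:case} examines the non-shared variables of polite combination.\footnote{Proofs that do not appear in the main text are in the appendix.}

\section{Preliminaries}
\label{sec:prelim}

\subsection{Signatures and Arrangements}

We work in many-sorted first-order logic with equality, over countable signatures. A theory is the class of structures that satisfy some set of sentences. Two signatures are \emph{disjoint} if equalities are their only common function or predicate symbols, and $\Ta_1\oplus\Ta_2$ is the theory given by the axioms of $\Ta_1$ and $\Ta_2$ together. We write $\log$ for the logarithm to base 2, and $[m]$ for $\{1,\dots,m\}$.

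Let $V$ be a set of $n\ge2$ variables. An \emph{atom} is an equality between two distinct variables of $V$ of the same sort, so there are fewer than $n^2$ atoms. A \emph{cube} is a conjunction of atoms and negated atoms. An \emph{arrangement} of $V$ is an equivalence relation on $V$ that relates only variables of the same sort. We identify it with the cube that gives every atom the corresponding truth value. The set of all arrangements is denoted by $X$; note that $|X|\le n^n$.

For a Boolean combination $\psi$ of atoms, $\sem\psi$ is the set of arrangements that satisfy $\psi$. We say that $\psi$ \emph{contains} the members of $\sem\psi$. A list of formulas \emph{covers} a set of arrangements if each member of the set is contained in one of them.

\subsection{Polite Theories}

Let $\Ta$ be a theory and $S$ a finite set of its sorts. In the following definitions, $\phi$ ranges over quantifier-free formulas.

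$\Ta$ is \emph{stably infinite} w.r.t.\ $S$ if every $\Ta$-satisfiable $\phi$ has a $\Ta$-model in which all sorts of $S$ are infinite. It is \emph{smooth} w.r.t.\ $S$ if, given a $\Ta$-model of $\phi$ and for each sort of $S$ a cardinal at least as large as its domain, $\phi$ has a $\Ta$-model with exactly these cardinalities.

A \emph{strong witness} w.r.t.\ $S$ is a computable map $\wit$ on quantifier-free formulas with two properties. First, $\phi$ is $\Ta$-equivalent to $\wit(\phi)$ with its new variables existentially quantified. Second, for every arrangement $\delta$ of finitely many variables with sorts in $S$, if $\wit(\phi)\wedge\delta$ is $\Ta$-satisfiable, then it has a $\Ta$-model in which every element of a sort in $S$ is the value of one of its variables. A smooth theory with a strong witness is \emph{strongly polite}.

\begin{theorem}[{\cite{NO79,TZ04,JB10} and \cite[Corollary~2]{SZRRBT21}}]
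\label{thm:known}
Let $\Ta_1,\Ta_2$ be theories over disjoint signatures whose common sorts are $S=\ssi\uplus\snsi$, and let $\Gamma_1,\Gamma_2$ be conjunctions of literals in the respective signatures. Suppose that $\Ta_1$ is stably infinite w.r.t.\ $\ssi$, put $\phi_1=\Gamma_1$, and assume one of the following:
\begin{enumerate}
\item $\snsi=\emptyset$, $\Ta_2$ is stably infinite w.r.t.\ $S$, and $\phi_2=\Gamma_2$;
\item $\Ta_2$ is strongly polite w.r.t.\ $S$ with strong witness $\wit$, and $\phi_2=\wit(\Gamma_2)$.
\end{enumerate}
Let $V$ consist of the variables of $\phi_2$ that have a sort in $\snsi$ or also occur in $\phi_1$. Then $\Gamma_1\wedge\Gamma_2$ is $(\Ta_1\oplus\Ta_2)$-satisfiable iff $V$ has an arrangement $\delta$ such that $\phi_i\wedge\delta$ is $\Ta_i$-satisfiable for $i=1,2$.
\end{theorem}

Case 1 is Nelson-Oppen combination, and case 2 with $\ssi=\emptyset$ is polite combination. In all cases, put
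\[
A_i=\{\delta\in X\mid \phi_i\wedge\delta\text{ is $\Ta_i$-satisfiable}\}.
\]
We call the pair $(A_1,A_2)$ the \emph{input}. It is \emph{satisfiable} if $A_1\cap A_2\ne\emptyset$. Our upper bounds apply to any theorem that reduces satisfiability to this question. For the lower bounds we need to know that every pair of sets can occur.

\begin{lemma}
\label{lem:realize}
Let $S$ be the set of sorts that occur in $V$. For all $A_1,A_2\subseteq X$, there are theories $\Ta_1,\Ta_2$ and literals $\Gamma_1,\Gamma_2$ for which Theorem~\ref{thm:known} yields the set $V$ and the input $(A_1,A_2)$, whatever the partition of $S$. Both theories are finitely axiomatized, have a decidable quantifier-free satisfiability problem, and are strongly polite w.r.t.\ $S$.
\end{lemma}

\subsection{Procedures and Refutations}

A \emph{call} to solver $i$ submits a Boolean combination $\psi$ of atoms, the \emph{query}. If $\sem\psi\cap A_i=\emptyset$, the solver \emph{refutes} $\psi$. Otherwise it returns some member of $\sem\psi\cap A_i$. Our upper bounds hold however this member is chosen, and our lower bounds hold for solvers whose answer depends only on the query.

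\begin{definition}[Procedure]
A \emph{procedure} is a randomized algorithm that is given $V$, makes calls to the two solvers, and answers $\sat$ or $\unsat$. For every input and every pair of solvers for it, the answer must be right with probability at least $2/3$. The procedure is \emph{error-free} if its answer is always right, and \emph{conjunctive} if all its queries are cubes.
\end{definition}

The details of the interface affect the number of conjunctive calls only by a factor $O(n^2)$. With a solver that answers just yes or no, an arrangement can be obtained by fixing the atoms one at a time. In the same way one can compute a minimal refuted subcube of a refuted cube, or the equalities implied by a cube.

\begin{definition}[Refutation]
A \emph{labeled cube} is a pair $(i,c)$, where $i\in\{1,2\}$ and $c$ is a cube. It is a \emph{lemma} of $(A_1,A_2)$ if $\sem c\cap A_i=\emptyset$. A \emph{refutation} of $(A_1,A_2)$ is a list of lemmas whose cubes cover $X$. Let
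\[
A_1^\circ=A_1\setminus A_2,\qquad A_2^\circ=A_2\setminus A_1 .
\]
The \emph{lemma complexity} $\lambda$ of $(A_1,A_2)$ is the length of a shortest refutation of $(A_1^\circ,A_2^\circ)$.
\end{definition}

Since $A_1^\circ$ and $A_2^\circ$ are disjoint, $1\le\lambda\le|X|$. For an unsatisfiable input, $\lambda$ is simply the length of its shortest refutation. Note that the propositional proof that the cubes cover $X$ is not counted.

Enumeration of arrangements, equality propagation with case splitting, and delayed or model-based combination over $V$ all answer $\unsat$ only after they have collected a refutation. The next lemma says that this is unavoidable. Hence $\lambda$ is a fair benchmark for every procedure, including one that is tailored to the input at hand. The argument is a standard one on certificates for randomized algorithms (cf.~\cite{Aar08}).

\begin{lemma}
\label{lem:benchmark}
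Assign a nonnegative cost to every query. Suppose that, on some unsatisfiable input and with some solvers, the queries of a procedure have expected total cost $Q>0$. Then $X$ is covered by a list of queries of total cost $O(Q\,n\log n)$, each of which is refuted in some run of the procedure on this input. In particular, if a conjunctive procedure makes $Q$ calls in expectation, then $\lambda=O(Q\,n\log n)$.
\end{lemma}

\section{Finding Refutations with Few Calls}
\label{sec:upper}

In this section we show that a short refutation is useful even to a procedure that does not know it. Section~\ref{sec:procedure} states the result and describes the procedure, and Section~\ref{sec:upperproof} analyzes it.

\subsection{A Subexponential Combination Procedure}
\label{sec:procedure}

\begin{theorem}
\label{thm:upper}
There is an error-free conjunctive procedure that, on every input with $n$ variables and lemma complexity at most $s$, where $s\ge2$, makes
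\[
2^{O(\sqrt{n\log n\,\cdot\,\log s})}
\]
calls in expectation. The procedure is not given $s$. With a SAT oracle, its expected running time outside the solvers obeys a bound of the same form.
\end{theorem}

Together with Lemma~\ref{lem:benchmark}, this compares one procedure with all others.

\begin{corollary}
\label{cor:competitive}
If some conjunctive procedure makes at most $Q\ge1$ calls in expectation on an unsatisfiable input, then the procedure of Theorem~\ref{thm:upper} makes $2^{O(\sqrt{n\log n\cdot\log(nQ)})}$ calls in expectation on that input.
\end{corollary}

The idea is to guess lemmas at random from the refutations that are still possible. A guess is informative if the solver refutes it, or returns an arrangement that contradicts many of the possible refutations. A single guess need not be informative, because the solver may return an arrangement that few other guesses contain. We therefore submit the \emph{conjunction} of $k$ independent guesses. An arrangement that is rarely contained in a guess is very unlikely to be contained in all $k$. A larger $k$ thus makes the returned arrangements more informative, but makes each refuted cube cover less. Balancing the two effects gives the square root.

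The procedure runs in phases, with parameter $s=1,2,4,\dots$. In the phase with parameter $s$, a \emph{candidate} is a list of $s$ labeled cubes, each with at most one literal per atom. The phase maintains four sets of arrangements:
\begin{itemize}
\item $U$, the arrangements not contained in any query $c$ removed so far;
\item $Z$, arrangements that a candidate is required to cover;
\item $Y_1$ and $Y_2$, arrangements known to be in $A_1^\circ$ and $A_2^\circ$, respectively.
\end{itemize}
A candidate is \emph{live} if its cubes cover $Z$ and, for $i=1,2$, none of its cubes with label $i$ contains a member of $Y_i$. The phase is given in Figure~\ref{fig:phase}.

\begin{figure}[t]
\fbox{\begin{minipage}{0.96\textwidth}
Let $L=\log(2n^n)$ and $k=\lceil\sqrt{L/\log(4s)}\,\rceil$. Start with $U=X$ and $Z=Y_1=Y_2=\emptyset$, and repeat the following \emph{round}.
\begin{enumerate}
\item If $U=\emptyset$, answer $\unsat$. Otherwise, if no candidate is live, end the phase.
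\item Draw $z$ uniformly from $U$. Independently, do the following $k$ times: draw a live candidate uniformly, and then one of its $s$ entries uniformly. Let the results be $(i_1,c_1),\dots,(i_k,c_k)$.
\item Submit $c=c_1\wedge\dots\wedge c_k$ to solver $i_1$.
\begin{enumerate}
\item If $c$ is refuted, remove $\sem c$ from $U$.
\item If an arrangement $\beta$ is returned, submit $\beta$ to the other solver. If that solver refutes it, add $\beta$ to $Y_{i_1}$. Otherwise answer $\sat$.
\end{enumerate}
\item Add $z$ to $Z$.
\end{enumerate}
\end{minipage}}
\caption{The phase with parameter $s$.}
\label{fig:phase}
\end{figure}

\subsection{Proof of Theorem~\ref{thm:upper}}
\label{sec:upperproof}

We begin with correctness.

\begin{lemma}
\label{lem:sound}
Every answer given by a phase is right. If $s\ge\lambda$, then some candidate is live throughout the phase.
\end{lemma}

\begin{proof}
The answer $\sat$ is given only when $\beta\in A_1\cap A_2$. The answer $\unsat$ is given only when every arrangement is contained in a refuted cube. For the second claim, take a shortest refutation of $(A_1^\circ,A_2^\circ)$ and repeat entries to reach length $s$. Its cubes cover $X\supseteq Z$, and those with label $i$ contain no member of $A_i^\circ\supseteq Y_i$.\qed
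\end{proof}

Let $H$ be the set of live candidates. We measure progress by the potential $\Phi=|H|\cdot|U|$, which we set to $0$ once an answer is given. Neither $H$ nor $U$ ever grows during a phase. Put
\[
g=\tfrac12(4s)^{-k},\qquad \theta=\frac{2^{-L/k}}{4s}.
\]

\begin{lemma}[Main Lemma]
\label{lem:main}
If a round starts with potential $\Phi>0$, then the potential $\Phi'$ after the round satisfies $\mathbb{E}[\Phi']\le(1-g\theta/2)\,\Phi$.
\end{lemma}

\begin{proof}
Let $H,U$ and $H',U'$ be the sets before and after the round, with $U'=\emptyset$ if an answer is given. For $\delta\in X$, let $p_i(\delta)$ be the fraction of candidates in $H$ that have a cube with label $i$ containing $\delta$. Let $\nu_i(\delta)$ be the probability that a single draw of step 2 has label $i$ and contains $\delta$. Then
\[
p_i(\delta)/s\;\le\;\nu_i(\delta)\;\le\;p_i(\delta).
\]
Call $\delta$ \emph{popular} if $p_1(\delta)+p_2(\delta)\ge1/2$.

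Suppose first that fewer than half of the members of $U$ are popular. With probability more than $1/2$, the arrangement $z$ is not popular. In that case fewer than half of the candidates in $H$ cover $z$, so step 4 gives $\Phi'\le\Phi/2$. Hence $\mathbb{E}[\Phi']\le\frac34\Phi\le(1-g\theta/2)\Phi$.

Now suppose that at least half of the members of $U$ are popular. Fix a popular $\delta\in U$, and choose $i$ with $p_i(\delta)\ge1/4$. The probability that all $k$ draws have label $i$ and contain $\delta$ is
\[
\nu_i(\delta)^k\ge(4s)^{-k}=2g .
\]
Call $\beta\in X$ \emph{rare} if $p_i(\beta)<\theta$. For a fixed rare $\beta$, the probability that all draws have label $i$ and contain $\beta$ is at most $\theta^k$. The probability that this happens for some rare $\beta$ is therefore at most
\[
n^n\theta^k=n^n\,2^{-L}(4s)^{-k}=g .
\]
So, with probability at least $g$, the query $c$ goes to solver $i$, contains $\delta$, and contains no rare arrangement.

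In this event, either $c$ is refuted, or an answer is given, or an arrangement that is not rare is added to $Y_i$. In the first two cases $\delta\notin U'$. In the third, $|H'|\le(1-\theta)|H|$. Define $\Phi'_\delta$ to be $|H'|$ if $\delta\in U'$, and $0$ otherwise. We have shown that $\mathbb{E}[\Phi'_\delta]\le(1-g\theta)|H|$ for every popular $\delta\in U$. Also, $\Phi'_\delta\le|H|$ for every $\delta\in U$. Since $\Phi'=\sum_{\delta\in U}\Phi'_\delta$, the claim follows.\qed
\end{proof}

We can now count the calls. There are at most $(2\cdot3^{n^2})^s$ candidates, so the initial potential $\Phi_0$ satisfies $\ln\Phi_0=O(sn^2)$. The potential is an integer, and the phase stops at step 1 once it is $0$. By Lemma~\ref{lem:main} and Markov's inequality, it is still positive after $j$ rounds with probability at most $\Phi_0\,e^{-jg\theta/2}$. The expected number of rounds is therefore
\[
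O\!\left(\frac{sn^2}{g\theta}\right)
=O\!\left(sn^2\,(4s)^{k+1}\,2^{L/k}\right)
=O\!\left(s^3n^2\,2^{2\sqrt{L\log(4s)}}\right),
\]
where the last step uses $\sqrt{L/\log(4s)}\le k\le\sqrt{L/\log(4s)}+1$. Each round makes at most two calls.

By Lemma~\ref{lem:sound}, an answer is given at the latest in the first phase with $s\ge\lambda$, and that phase has $s<2\lambda$. Summing over the phases, the expected number of calls is
\[
O\!\left(\lambda^3n^2\,2^{2\sqrt{L\log(8\lambda)}}\right).
\]
As $\lambda\le n^n$, we have $\log\lambda\le\sqrt{L\log\lambda}$. Also $\log n=O(\sqrt L)$ and $L=O(n\log n)$. This gives the stated bound.

It remains to bound the running time. The set $U$ is represented by the list of cubes removed from it. Membership in $U$, and liveness of a candidate, can then be checked in time polynomial in $n$, $s$ and the number of earlier rounds. So step 1 takes two SAT calls. For step 2 we use the following result of Bellare, Goldreich and Petrank~\cite{BGP00}: given an NP oracle, a uniformly random witness of a yes-instance of any NP relation can be generated in expected polynomial time. The number of rounds in a phase has the exponential tail shown above. Hence the total expected time is polynomial in the bound on the number of calls.\qed

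\begin{remark}
\label{rem:general}
The proof uses no property of $X$ beyond its size and the fact that it is an easily recognized set of truth assignments. It also works for a fixed number $r$ of solvers: use $r$ labels, put $A_i^\circ=A_i\setminus\bigcap_jA_j$, submit $\beta$ to all other solvers, and replace $4s$ by $2rs$. This covers delayed combination of stably infinite theories on a purified formula with Boolean structure and $m$ theory atoms. Let $X$ consist of the truth assignments to these atoms paired with arrangements, and treat the propositional skeleton as a third solver. The bound becomes $2^{O(\sqrt{(m+n\log n)\log s})}$, where $s$ counts the clauses of the skeleton and the theory lemmas.
\end{remark}

\section{A Matching Lower Bound}
\label{sec:lower}

We now show that the exponent in Theorem~\ref{thm:upper} is the right one.

\begin{theorem}
\label{thm:lower}
There is a constant $\varepsilon>0$ such that the following holds for all sufficiently large $n$ and all $s$ with $n^3\le s\le n^n$. For every conjunctive procedure there are an unsatisfiable input with $n$ variables of one sort and $\lambda\le s$, and solvers for it, on which the expected number of calls is at least
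\[
2^{\varepsilon\sqrt{n\log n\,\cdot\,\log s}} .
\]
\end{theorem}

By Lemma~\ref{lem:realize}, the theorem holds even for procedures that need to be correct only when both theories are decidable and strongly polite.

The hard inputs have a short refutation made of randomly chosen lemmas. The second solver will be able to answer every cube that is large enough to be useful with an arrangement that reveals almost nothing about these lemmas. Section~\ref{sec:schemes} reduces the theorem to a combinatorial property of cubes. Section~\ref{sec:constructions} gives two constructions with this property, one for large $s$ and one for small $s$. Section~\ref{sec:lowerproof} chooses the parameters. Throughout, all variables of $V$ have the same sort.

\subsection{Robust Schemes}
\label{sec:schemes}

\begin{definition}[Scheme]
A \emph{scheme} on $V$ with parameters $G,k,q$ consists of a set $K$ of $k$ indices, a set $\Omega$ of $q$ values, and the following data.
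\begin{enumerate}
\item Distinct variables $x_{g,t}\in V$ for $g\in[G]$ and $t\in K$. Those with the same $g$ form \emph{group} $g$. All other variables of $V$ are called \emph{anchors}.
\item For every $g$ and $t$, an injective map $v\mapsto a(g,v,t)$ from $\Omega$ to the anchors.
\end{enumerate}
For $w\in\Omega^G$, let $\delta_w$ be the arrangement in which the anchors are pairwise distinct and each $x_{g,t}$ equals $a(g,w_g,t)$. Let $D=\{\delta_w\mid w\in\Omega^G\}$.
\end{definition}

A \emph{feature} is a pair $(g,v)\in[G]\times\Omega$. An arrangement \emph{shows} $(g,v)$ if it satisfies $x_{g,t}=a(g,v,t)$ for at least one $t$. It is \emph{heavy} if it shows at least $Gk/4$ features. The arrangement $\delta_w$ shows exactly the $G$ features $(g,w_g)$. So $|D|=q^G$, and no member of $D$ is heavy when $k>4$.

\begin{definition}[Robust]
A scheme is \emph{$\eta$-robust} if every cube that contains more than $\eta|D|$ members of $D$ also contains a heavy arrangement.
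\end{definition}

\begin{lemma}
\label{lem:reduction}
Let $n$ be sufficiently large and $s\ge n^3$. Suppose that $V$ has an $\eta$-robust scheme with $k\ge32$. If a conjunctive procedure makes at most $Q$ calls in expectation on all unsatisfiable inputs on $V$ with $\lambda\le s$, whatever the solvers, then
\[
Q\ge\frac{1}{50\,(\eta+s^{-k/32})} .
\]
\end{lemma}

\begin{proof}
Let $B$ be the set of heavy arrangements, and fix solvers for the unsatisfiable input $(D,B)$. We call the run of the procedure with these solvers the \emph{reference run}. Let $\pi$ be the probability that it answers $\unsat$ after at most $10Q$ calls. We bound $\pi$ from both sides, by comparing the reference run with runs on two other inputs that use the same random bits.

\smallskip\noindent\emph{Upper bound on $\pi$.}
Choose $w\in\Omega^G$ uniformly, and consider the satisfiable input $(D,B\cup\{\delta_w\})$. Let its solvers answer as before, except that solver 2 returns $\delta_w$ for the cubes that it used to refute and that contain $\delta_w$. A cube refuted by solver 2 in the reference run contains no heavy arrangement. By robustness, it contains $\delta_w$ with probability at most $\eta$. So the two runs differ within the first $10Q$ calls with probability at most $10Q\eta$. On the new input, the answer $\unsat$ has probability at most $1/3$. Therefore
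\begin{equation}
\label{eq:above}
\pi\le\tfrac13+10Q\eta .
\end{equation}

\noindent\emph{Inputs with a short refutation.}
Fix $t_0\in K$, and consider the following cubes:
\begin{itemize}
\item $a=a'$, for all distinct anchors $a,a'$;
\item $\bigwedge_{v\in\Omega}x_{g,t_0}\ne a(g,v,t_0)$, for all $g$;
\item $x_{g,t_0}=a(g,v,t_0)\wedge x_{g,t}\ne a(g,v,t)$, for all $g,v,t$.
\end{itemize}
None of them contains a member of $D$, and an arrangement contained in none of them is in $D$. There are at least $q$ anchors, so $Gk\cdot q\le n^2/4$. The number of these cubes is thus at most $n^2/2+n+n^2/4\le n^2$.

We cover $D$ itself with random cubes. Define $\gamma$ by $(1-\gamma)^G=s^{-1/4}$. Put each feature into a set $F$ independently with probability $\gamma$, and let
\[
c_F=\bigwedge_{(g,v)\in F}\ \bigwedge_{t\in K}x_{g,t}\ne a(g,v,t).
\]
An arrangement is contained in $c_F$ iff it shows no feature of $F$. So $c_F$ contains a given member of $D$ with probability $s^{-1/4}$. It contains a given heavy arrangement with probability at most $(1-\gamma)^{Gk/4}=s^{-k/16}$.

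Let $c_1,\dots,c_d$ be $d=\lceil n^2s^{1/4}\rceil$ independent copies of $c_F$, and put
\[
B'=B\setminus(\sem{c_1}\cup\dots\cup\sem{c_d}).
\]
The probability that $c_1,\dots,c_d$ fail to cover $D$ is at most $n^ne^{-n^2}<0.01$. When they do cover $D$, the input $(D,B')$ has a refutation: take the cubes listed above with label 1, and $c_1,\dots,c_d$ with label 2. Its length is at most $n^2+d\le3s^{11/12}\le s$.

\smallskip\noindent\emph{Lower bound on $\pi$.}
Let the solvers for $(D,B')$ answer as those for $(D,B)$, except when solver 2 would return an arrangement outside $B'$. In that case it gives any legal answer. Whenever $c_1,\dots,c_d$ cover $D$, the hypothesis on $Q$ and Markov's inequality show that the procedure answers $\unsat$ after at most $10Q$ calls with probability at least $2/3-1/10$. Overall, this happens with probability at least $0.99\,(2/3-1/10)>0.56$.

This run differs from the reference run within the first $10Q$ calls only if, in one of these calls of the reference run, solver 2 returns an arrangement contained in some $c_j$. Such an arrangement is heavy, and the reference run is independent of $c_1,\dots,c_d$. The probability of this event is therefore at most
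\[
10Q\cdot d\cdot s^{-k/16}\le10Q\,s^{1-k/16}\le10Q\,s^{-k/32}.
\]
Hence $\pi\ge0.56-10Q\,s^{-k/32}$. Together with \eqref{eq:above}, this gives $10Q(\eta+s^{-k/32})\ge1/5$.\qed
\end{proof}

\subsection{Two Constructions}
\label{sec:constructions}

In both constructions, the variables of $V$ that are not mentioned are additional anchors. For a cube $c$, we write $W=\{w\in\Omega^G\mid\delta_w\in\sem c\}$.

The first construction gives each index its own anchors.

\begin{lemma}
\label{lem:layers}
Let $k\ge1$ and $G=q=\lfloor n/(2k)\rfloor\ge k$. Then $V$ has a scheme with these parameters that is $\eta$-robust for $\eta=(4k/q)^{G/2}$.
\end{lemma}

\begin{proof}
Let $K=[k]$ and $\Omega=[q]$. Take distinct anchors $a_{t,v}$ for $t\in K$ and $v\in\Omega$, and put $a(g,v,t)=a_{t,v}$. This uses $kG+kq\le n$ variables. Call the variables $x_{g,t}$ and $a_{t,v}$ with a given $t$ a \emph{layer}.

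Let $c$ be a cube with $|W|>\eta q^G$. We choose $w^1,\dots,w^k\in W$ in turn. Given $w^1,\dots,w^{t-1}$, the number of $w\in\Omega^G$ such that $w_g\in\{w^1_g,\dots,w^{t-1}_g\}$ for more than $G/2$ groups $g$ is at most $2^G(k/q)^{G/2}q^G=\eta q^G$. So we can choose $w^t\in W$ that has a new value in at least $G/2$ groups.

Let $\beta$ be the arrangement in which the anchors are pairwise distinct and each $x_{g,t}$ equals $a_{t,w^t_g}$. It shows at least $Gk/2$ features, so it is heavy. An atom within layer $t$ has the same truth value in $\beta$ as in $\delta_{w^t}$. Every other atom is false in $\beta$ and in all members of $D$. Since each $\delta_{w^t}$ satisfies $c$, so does $\beta$.\qed
\end{proof}

This construction is useful only when $k$ is well below $\sqrt n$. For polynomial $s$ we need $k$ of order $\sqrt n$, and then different indices must share their anchors. To keep them from colliding too often, we use translates of a parabola, a standard example of a Sidon set (cf.~\cite{ET41}).

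\begin{lemma}
\label{lem:parabola}
Let $p\ge11$ be a prime with $2p^2\le n$. Put $r=\lfloor n/(2p^2)\rfloor$ and $h=\lfloor p/8\rfloor$. Then $V$ has a scheme with $G=rh$, $k=p$ and $q=p^2$ that is $\eta$-robust for $\eta=p^{-G/2}$.
\end{lemma}

\begin{proof}
Let $K=\Fp$ and $\Omega=\Fp^2$. Divide the groups into $r$ \emph{batches} of $h$ groups each, and let $j(g)$ be the batch of $g$. Take distinct anchors $a_{j,y}$ for $j\in[r]$ and $y\in\Fp^2$, and put
\[
a(g,v,t)=a_{j(g),\;v+(t,t^2)} .
\]
This uses $r(hp+p^2)\le n$ variables. For fixed $g$ and $v$, the anchors $a(g,v,t)$ are distinct for distinct $t$. Moreover:
\begin{itemize}
\item[$(*)$] for $v\ne v'$, at most one anchor has both the form $a(g,v,t)$ and the form $a(g,v',t')$.
\end{itemize}
To see this, write $v'-v=(d_1,d_2)$. A common anchor requires $t-t'=d_1$ and $t^2-t'^2=d_2$. If $d_1=0$, then $d_2=0$, contrary to $v\ne v'$. Otherwise $t+t'=d_2/d_1$, which determines $t$ because $p$ is odd.

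Let $c$ be a cube with $|W|>\eta q^G=p^{3G/2}$, and put $W_g=\{w_g\mid w\in W\}$. Call a group \emph{tied} if one of its variables occurs in a positive literal of $c$. Call a group $g$ \emph{rich} if it is not tied and $|W_g|\ge p$.

\smallskip\noindent\emph{More than $G/2$ groups are rich.}
Join two distinct tied groups by an edge if $c$ has a positive literal between their variables. For $w\in W$, the value of $w$ at one end of an edge determines its value at the other, by injectivity of the maps $v\mapsto a(g,v,t)$. So on a connected component with at least two groups, $w$ has at most $p^2$ possible restrictions.

Next consider a tied group $g$ with no edge. A positive literal between two of its own variables would be false throughout $D$, whereas $W\ne\emptyset$. So $c$ equates a variable of $g$ with an anchor, and this fixes $w_g$.

Thus the tied groups contribute a factor of at most $p$ each to $|W|$. The same is true of the groups that are neither tied nor rich. If $R$ groups are rich, we get $|W|\le p^{G-R}p^{2R}=p^{G+R}$. Hence $R>G/2$.

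\smallskip\noindent\emph{Building a heavy arrangement.}
Fix $w^*\in W$. Start from the arrangement that agrees with $\delta_{w^*}$ on the anchors and the variables of tied groups, and puts every other variable in a class of its own. An anchor is \emph{free} if it is alone in its class.

Let $m=(p+1)/2$. For each rich group $g$ in turn, we perform $m$ steps. A step chooses an index $t$ and a value $v\in W_g$, neither of them used before for $g$, such that $a(g,v,t)$ is free. It then puts $x_{g,t}$ in the class of $a(g,v,t)$.

Such a choice always exists. Before each step, at least $p-(m-1)=m$ indices and at least $m$ values of $W_g$ are unused. Take $m$ of each. By $(*)$, the number of anchors $a(g,v,t)$ that they give is at least
\[
m^2-\binom m2>\frac{p^2}8 .
\]
On the other hand, an anchor of batch $j(g)$ that is not free shares its class with one of the $hp<p^2/8$ variables of the groups in that batch. So one of these anchors is free.

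The resulting arrangement $\beta$ shows at least $Rm>Gp/4$ features, so it is heavy. It remains to check that $\beta$ satisfies $c$. The positive literals of $c$ involve only anchors and variables of tied groups. On these, $\beta$ agrees with $\delta_{w^*}$. For the negative literals, consider an atom that is true in $\beta$. Either it is true in $\delta_{w^*}$, or it is an atom $x_{g,t}=a(g,v,t)$ created in one of the steps, since each step merges two singleton classes. In the latter case $v\in W_g$, so the atom is true in $\delta_w$ for some $w\in W$. In both cases the atom holds in an arrangement that satisfies $c$, so its negation is not a literal of $c$.\qed
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}
\label{sec:lowerproof}

Put $\rho=\sqrt{n\log n/\log s}$ and
\[
T=\sqrt{n\log n\cdot\log s}=\rho\log s=\frac{n\log n}{\rho}.
\]
By Lemma~\ref{lem:reduction}, it suffices to find an $\eta$-robust scheme with $k\ge32$ for which both $k\log s$ and $\log(1/\eta)$ are $\Omega(T)$. We assume throughout that $n$ is large.

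\smallskip\noindent\emph{Case 1: $3\log n\le\log s\le\sqrt n$.}
Here $2n^{1/4}\le\rho\le\sqrt{n/3}$. By Bertrand's postulate there is a prime $p$ with $\rho/2\le p\le\rho$. Then $p\ge n^{1/4}\ge32$ and $2p^2\le n$, so Lemma~\ref{lem:parabola} applies. It gives $k\log s=p\log s\ge T/2$. It also gives $G\ge\frac{n}{4p^2}\cdot\frac p{16}=\frac{n}{64p}$, and so
\[
\log(1/\eta)=\frac G2\log p\ge\frac{n\log n}{512\,p}\ge\frac T{512}.
\]

\noindent\emph{Case 2: $\sqrt n<\log s\le n\log n$.}
Here $1\le\rho\le n^{1/4}\sqrt{\log n}$. Let $k=32\lceil\rho\rceil\le64\rho$, so that $k\log s\ge32T$. The parameters of Lemma~\ref{lem:layers} satisfy $G=q\ge n/(4k)$, and hence
\[
\frac q{4k}\ge\frac n{16k^2}\ge\frac{\sqrt n}{2^{16}\log n}\ge n^{1/4}.
\]
So that lemma applies, and
\[
\log(1/\eta)=\frac G2\log\frac q{4k}\ge\frac{n\log n}{32\,k}\ge\frac T{2048}.
\]
This completes the proof.\qed

\section{Queries with Boolean Structure}
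\label{sec:circuits}

Theorem~\ref{thm:lower} shows that every conjunctive procedure can be far from the best one for a given input. Some solvers accept arbitrary quantifier-free formulas, and in this section we show that for them a single procedure is always close to the best.

We represent a query as a circuit over the atoms, with negations, constants, and binary conjunctions and disjunctions. This is the usual representation of formulas with shared subterms. The \emph{size} of a query is its number of nodes, and we now charge a procedure for the total size of its queries.

An \emph{interpolant} of $(A_1,A_2)$ is a circuit that is true on $A_1^\circ$ and false on $A_2^\circ$. Let $\iota$ be the size of a smallest interpolant. In a refutation of $(A_1^\circ,A_2^\circ)$, the disjunction of the cubes with label 2 is an interpolant. So $\iota=O(\lambda n^2)$.

\begin{theorem}
\label{thm:circuits}
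\begin{enumerate}
\item There is an error-free procedure that makes $O(\iota\log(\iota+n))$ calls in expectation on every input, with queries of size $O(\iota\,n\log n+n^2)$. With a SAT oracle, its expected running time outside the solvers is polynomial in $\iota$ and $n$.
\item If the queries of any procedure have expected total size $Q$ on an unsatisfiable input, then $\iota=O(Q\,n\log n)$.
\end{enumerate}
\end{theorem}

\begin{corollary}
On every unsatisfiable input, the expected total query size of the procedure in Theorem~\ref{thm:circuits} is polynomial in $n$ and the expected total query size of any other procedure.
\end{corollary}

In particular, the inputs of Theorem~\ref{thm:lower} with $s=n^3$ have polynomial cost with Boolean queries, whereas conjunctive procedures need $2^{\Omega(\sqrt n\log n)}$ calls on them in the worst case. It follows that the Boolean queries of this procedure cannot in general be answered by polynomially many conjunctive calls.

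\section{A Case Study: Non-shared Variables}
\label{sec:case}

Sheng et al.~\cite{SZRRBT21} removed from $V$ the non-shared variables whose sorts are stably infinite. The following example shows that, for conjunctive procedures, the remaining non-shared variables can cost as much as shared ones.

\begin{example}
Let $n\ge8$, and let $m=2^b$ satisfy $n/4<m\le n/2$. Let $\Ta_1$ be the theory of bit-vectors of width $b$, and let $\Gamma_1$ be the empty conjunction. Let $V=\{x_1,\dots,x_n\}$. Let $\Ta_2$ and $\Gamma_2$ be given by Lemma~\ref{lem:realize} for the set $A_2$ of arrangements with more than $m$ classes. No variable is shared, but the sort is finite in $\Ta_1$, so Theorem~\ref{thm:known} arranges all of $V$. The set $A_1$ consists of the arrangements with at most $m$ classes, and the input is unsatisfiable.

Consider an arrangement $\delta$ with exactly $m$ classes. It belongs to $A_1$, so every refutation has a lemma $(2,c)$ with $\delta\in\sem c$. The positive literals of $c$ generate an arrangement $\delta'$ that refines $\delta$. Hence $\delta'$ satisfies the negative literals of $c$ too, and so $\delta'\in\sem c$. Then $\delta'\notin A_2$, which forces $\delta'=\delta$. Thus $c$ determines $\delta$, and distinct arrangements with $m$ classes need distinct lemmas. There are at least $m^{n-m}$ such arrangements, so
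\[
\lambda\ge(n/4)^{n/2}.
\]
By Lemma~\ref{lem:benchmark}, every conjunctive procedure makes $2^{\Omega(n\log n)}$ calls on this input.

On the other hand, a circuit of size $O(n^2)$ can count the variables that differ from all earlier ones and compare the count with $m$. So $\iota=O(n^2)$, and the procedure of Theorem~\ref{thm:circuits} refutes the input with $O(n^2\log n)$ calls of polynomial size in expectation.\qed
\end{example}

\section{Conclusion}
\label{sec:conclusion}

We have determined the cost of the search for an arrangement that underlies Nelson-Oppen and polite combination. With conjunctive calls, inputs that have $n$ variables and can be refuted with $s$ lemmas require $2^{\Theta(\sqrt{n\log n\cdot\log s})}$ calls, for $n^3\le s\le n^n$. With Boolean queries, the cost of an unsatisfiable input is the size of its smallest interpolant, up to a polynomial.

Several questions remain. First, we have not implemented our procedures, and exact uniform sampling is expensive. It would be useful to know which cheaper distributions on candidates keep the guarantee of the Main Lemma. Second, the short refutations in our lower bound are not known to have short resolution proofs, and inputs that do have such proofs might be easier. Finally, our queries mention only the variables of $V$. Lemmas about fresh variables or cardinalities can shorten refutations, and the cost of finding them is open.

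\appendix
\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:realize}}

List $V$ as a tuple $\bar x$. For $i=1,2$, take the signature with sorts $S$ and a single predicate symbol $R_i$, whose arity matches $\bar x$. Let $\Ta_i$ have the single axiom
\[
\forall\bar x.\ \Big(R_i(\bar x)\to\bigvee_{\delta\in A_i}\delta\Big),
\]
and let $\Gamma_i$ be $R_i(\bar x)$. Then $\Gamma_i\wedge\delta$ is $\Ta_i$-satisfiable iff $\delta\in A_i$.

Adding new elements that occur in no tuple of $R_i$ preserves the axiom, so $\Ta_i$ is smooth and hence stably infinite. Let $\wit(\phi)$ be the conjunction of $\phi$ with $y_\sigma=y_\sigma$, for a fresh variable $y_\sigma$ of each sort $\sigma$ that has no variable in $\phi$. The axiom is universal and there are no function symbols. So any model of $\wit(\phi)\wedge\delta$ can be restricted to the values of the variables of this formula. This shows that $\wit$ is a strong witness. It also bounds the size of the models that need to be searched, which gives decidability.

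Finally, $\wit(\Gamma_2)=\Gamma_2$, and all variables of $V$ are shared. So Theorem~\ref{thm:known} yields the set $V$ for every partition of $S$.\qed

\subsection{Proof of Lemma~\ref{lem:benchmark}}

Fix $\delta\in X$, and consider the satisfiable input $(A_1\cup\{\delta\},A_2\cup\{\delta\})$. Let its solvers answer as the original ones, except that they return $\delta$ for queries that used to be refuted and that contain $\delta$. With the same random bits, the runs on the two inputs coincide unless the original run has a refuted query that contains $\delta$.

The answer $\unsat$ has probability at least $2/3$ on the original input, and at most $1/3$ on the new one. So the original run has such a query with probability at least $1/3$. Call a run \emph{cheap} if its total cost is at most $6Q$. By Markov's inequality, the original run is cheap with probability at least $5/6$. So with probability at least $1/6$, it is cheap and has a refuted query that contains $\delta$.

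Take $r=\lfloor6n\ln n\rfloor+1$ independent runs on the original input, and collect the refuted queries of the cheap ones. They fail to cover $X$ with probability at most $n^ne^{-r/6}<1$. Their total cost is at most $6Qr$. For the last claim, give every query cost 1, and label each cube with the solver that refuted it.\qed

\subsection{Proof of Theorem~\ref{thm:circuits}}

\emph{Part 1.}
The procedure runs in phases with parameter $m=1,2,4,\dots$. It maintains sets $Y_1\subseteq A_1^\circ$ and $Y_2\subseteq A_2^\circ$, which are initially empty. A circuit of size at most $m$ is \emph{live} if it is true on $Y_1$ and false on $Y_2$. Written as straight-line programs, there are $2^{O(m\log(m+n))}$ circuits of size at most $m$. Let $t$ be the least odd integer with $t\ge8\ln(2n^n)$.

While some circuit is live, the procedure repeats the following round. It draws $t$ live circuits uniformly and independently, and forms their majority $I$. This is a circuit of size $O(mt)$. It submits $\neg I$ to solver 1 and $I$ to solver 2. If both are refuted, then $A_1\subseteq\sem I$ and $A_2\cap\sem I=\emptyset$, and it answers $\unsat$. Otherwise some solver $i$ returns an arrangement $\beta$, and the procedure submits $\beta$ to the other solver. If that solver refutes $\beta$, it adds $\beta$ to $Y_i$. If not, it answers $\sat$. Both answers are right when given.

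Adding $\beta$ to $Y_i$ eliminates every live circuit that agrees with $I$ on $\beta$. For a fixed $\beta$, at most one truth value is taken on $\beta$ by fewer than a quarter of the live circuits. By Hoeffding's inequality, $I$ takes that value on $\beta$ with probability at most $e^{-t/8}\le1/(2n^n)$. So with probability at least $1/2$, the circuit $I$ agrees with at least a quarter of the live circuits on every arrangement. In that case the round either gives an answer or eliminates a quarter of the live circuits.

A phase therefore takes $O(m\log(m+n))$ rounds in expectation, each with at most three calls. Once $m\ge\iota$, a smallest interpolant stays live, so the phase ends with an answer. Summing over the phases with $m<2\iota$ gives the bound on the number of calls. Each query has size $O(mt)$, or is an arrangement and has size $O(n^2)$. Liveness can be checked in polynomial time, so the bound on the running time follows from~\cite{BGP00}, as in Section~\ref{sec:upperproof}.

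\medskip\noindent\emph{Part 2.}
Apply Lemma~\ref{lem:benchmark}, with the size of a query as its cost. Let $P_i$ be the disjunction of the queries in the resulting list that solver $i$ refutes. Then $P_1\vee P_2$ contains every arrangement, and $P_i$ contains no member of $A_i$. So $P_2$ is true on $A_1$ and false on $A_2$. It is thus an interpolant, of size $O(Q\,n\log n)$.\qed

\end{document}
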